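# All limit laws and a sharp Tracy–Widom criterion for exactly solvable inhomogeneous corner growth models

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider the corner growth model with geometric weights of parameter $a_ib_j$, or exponential weights of rate $a_i+b_j$, with no assumption on the parameters or on the shape of the rectangle. We attach an explicit probability measure $\mu$ to the parameters. Its second moment bounds the error of the Tracy–Widom GUE approximation of the last-passage time, up to an absolute constant. A Tracy–Widom limit exists, under any centering and scaling, if and only if this moment tends to zero. We also determine the order of the variance uniformly in the parameters and identify all continuous limit laws. For ergodic parameters, this gives the rate $n^{-2/3}$ in Emrah's theorem on the strictly concave region of the shape function. For i.i.d. parameters with a power-law edge, we obtain Gaussian fluctuations in the linear regions and a transition from Tracy–Widom to random limit laws in the critical directions.

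# 1. Introduction

## 1.1 The corner growth model

Given nonnegative weights $W(i,j)$, the last-passage time to $(m,n)\in\mathbb N^2$ is
$$G=\max_\pi\sum_{(i,j)\in\pi}W(i,j),$$
where $\pi$ runs over the up-right paths from $(1,1)$ to $(m,n)$. It is the time at which a cluster growing from the corner of the quadrant reaches $(m,n)$. For i.i.d. geometric or exponential weights, Johansson [16] proved that $G$ has Tracy–Widom GUE fluctuations.

Emrah [11] extended this to geometric weights whose column and row parameters form ergodic sequences. His theorem concerns the directions in which the shape function is strictly concave. There, the saddle point of the relevant contour integral stays a fixed distance from the poles. He left the linear regions open, and the critical directions at their boundaries are not covered either. We remove all assumptions on the parameters and describe what happens however closely the poles approach the saddle point.

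Section 2 records the exact formulas, and Section 3 constructs the contours. Sections 4 and 5 identify the limit laws. Section 6 proves the Tracy–Widom criterion, and Section 7 treats random parameters.

## 1.2 Geometric and exponential models with inhomogeneous parameters

A *geometric model* consists of $m,n\in\mathbb N$, numbers $a_1,\dots,a_m,b_1,\dots,b_n\in(0,1)$, and independent weights with $\mathbf P(W(i,j)\ge q)=(a_ib_j)^q$ for $q\in\mathbb Z_+$. The function
$$g(z)=\sum_i\frac{a_i}{z-a_i}+\sum_j\frac{b_jz}{1-b_jz}$$
has a unique minimizer $\zeta$ in $(\max a_i,1/\max b_j)$. Put
$$\gamma=g(\zeta),\quad \sigma=\Big(\frac{\zeta^2g''(\zeta)}2\Big)^{1/3},\quad h=\frac1{2\sigma},\quad x_i=h\,\frac{\zeta+a_i}{\zeta-a_i},\quad y_j=h\,\frac{1+b_j\zeta}{1-b_j\zeta}.$$
In the notation of [11], $\gamma$ and $\sigma$ are $n\gamma_{m,n}$ and $n^{1/3}\sigma_{m,n}$.

In an *exponential model*, $a_i,b_j>0$ and $W(i,j)$ is exponential with rate $a_i+b_j$. Now $\zeta$ minimizes $g(z)=\sum_i(a_i+z)^{-1}+\sum_j(b_j-z)^{-1}$ over $(-\min a_i,\min b_j)$, and
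$$\gamma=g(\zeta),\quad \sigma=\Big(\frac{g''(\zeta)}2\Big)^{1/3},\quad h=0,\quad x_i=\frac1{\sigma(a_i+\zeta)},\quad y_j=\frac1{\sigma(b_j-\zeta)}.$$

For both kinds of model, define $\widehat G=(G-\gamma)/\sigma$ and
$$\mu=\sum_ix_i(x_i^2-h^2)\,\delta_{-x_i}+\sum_jy_j(y_j^2-h^2)\,\delta_{y_j},\qquad \varepsilon^2=\int y^2\,\mu(dy).$$
We check in Section 2 that $\mu$ is a probability measure. If $M$ is the largest of the $x_i$ and $y_j$, then $h\le\varepsilon\le M$ and $M^3(M^2-h^2)\le\varepsilon^2$. Thus $\varepsilon\to0$ if and only if $M\to0$.

## 1.3 Main results

Our first result is an analogue of the Berry–Esseen and Lindeberg–Feller theorems.

**Theorem 1.1.**

(a) There is an absolute constant $C$ such that, in every model,
$$\sup_q\Big|\mathbf P(G\le q)-F_{\rm GUE}\Big(\frac{q-\gamma}\sigma\Big)\Big|\le C\varepsilon^2 .$$
Here $q$ ranges over $\mathbb Z$ in a geometric model and over $\mathbb R$ in an exponential model.

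(b) For any sequence of models, there exist $u_k>0$ and $v_k\in\mathbb R$ such that $(G_k-v_k)/u_k$ converges in law to $F_{\rm GUE}$ if and only if $\varepsilon_k\to0$.

The scale $\sigma$ remains correct when $\varepsilon$ is not small.

**Theorem 1.2.** There are absolute constants $C,c,\sigma_0>0$ such that, in every exponential model and every geometric model with $\sigma\ge\sigma_0$,
$$\mathbf P(|G-\gamma|\ge\sigma s)\le Ce^{-cs}\quad\text{for }s\ge0,\tag{1.1}$$
$$c\sigma^2\le\operatorname{Var}G\le C\sigma^2.\tag{1.2}$$

To describe the other limit laws, let $\Omega$ be the set of probability measures of the form
$$\nu=\theta\delta_0+\sum_{i\ge1}x_i^3\,\delta_{-x_i}+\sum_{j\ge1}y_j^3\,\delta_{y_j},$$
where $\theta\ge0$, $x_1\ge x_2\ge\dots\ge0$ and $y_1\ge y_2\ge\dots\ge0$. Write $\check\nu$ for the reflection of $\nu$ about $0$. Define $f_\nu$ by $f_\nu(0)=0$ and $f_\nu'(w)=\int w^2(1-yw)^{-1}\nu(dy)$. Then
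$$e^{f_\nu(w)}=e^{\theta w^3/3}\,\frac{\prod_iE(-x_iw)}{\prod_jE(y_jw)},\qquad E(u)=(1-u)e^{u+u^2/2}.\tag{1.3}$$

Let $\ell(\nu)=\int y^{-2}\nu(dy)\in[1,\infty]$. Put $D=-\int y^{-1}\nu(dy)$ if $\ell(\nu)<\infty$, and $D=0$ otherwise. Put $s_\nu=-\ell(\nu)$ if $D=0$, and $s_\nu=-\infty$ otherwise. With $\vartheta=\frac\pi4+\frac\pi8\operatorname{sgn}D$, define for $s,t>s_\nu$
$$A_\nu(s)=\frac1{2\pi\mathrm i}\int e^{f_\nu(w)-sw}\,dw,\qquad K_\nu(s,t)=\int_0^\infty A_\nu(s+u)A_{\check\nu}(t+u)\,du .$$
The contour consists of the rays from $\infty e^{-\mathrm i\vartheta}$ to $0$ and from $0$ to $\infty e^{\mathrm i\vartheta}$. Convergence is verified in Section 4. Finally, set
$$F_\nu(s)=\det(I-K_\nu)_{L^2(s,\infty)}\ \text{ for }s>s_\nu,\qquad F_\nu(s)=0\ \text{ for }s\le s_\nu,$$
where the determinant is the Fredholm series. Note that $F_\nu=F_{\check\nu}$ and $F_{\delta_0}=F_{\rm GUE}$.

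**Theorem 1.3.**

(a) Each $F_\nu$ is a continuous distribution function. If a sequence of models has $h_k\to0$ and $\mu_k\to\nu$ weakly, then $\nu\in\Omega$ and $\widehat G_k$ converges to $F_\nu$ in law and in all moments.

(b) A continuous distribution function is the limit law of $(G_k-v_k)/u_k$, for some models and some constants $u_k>0$ and $v_k$, if and only if it equals $F_\nu(us+v)$ for some $\nu\in\Omega$, $u>0$ and $v\in\mathbb R$.

We now turn to the setting of [11]. In the geometric model, let $(a_i)$ and $(b_j)$ be stationary ergodic sequences with marginals $\alpha$ and $\beta$. Assume that the right endpoints of their supports satisfy $\bar\alpha\bar\beta<1$. Let $n\to\infty$ with $m=rn+O(1)$, where $r>0$. The symbols $\mathbf P$ and $\mathbf E$ refer to the law given the parameters. Put
$$I_\alpha=\int\frac{a\,\alpha(da)}{(\bar\alpha-a)^2},\qquad I_\beta=\int\frac{b\,\beta(db)}{(1-b\bar\alpha)^2},\qquad c_1=\frac{I_\beta}{I_\alpha}.$$
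Define $1/c_2$ in the same way with $\alpha$ and $\beta$ interchanged. By [11, §4.1], the shape function is strictly concave for $c_1<r<c_2$ and linear on either side. By symmetry, we omit the case $r\ge c_2$.

We say that $(\mathrm P_p)$ holds if, near $0$, the law of $\bar\alpha-a_1$ has a density asymptotic to $\kappa pt^{p-1}$ as $t\downarrow0$, for some $\kappa>0$. In that case $c_1>0$ exactly when $p>2$.

**Theorem 1.4.** In (b)–(e), assume that each of the two parameter sequences is i.i.d.

(a) If $c_1<r<c_2$, the error in Theorem 1.1(a) is almost surely $O(n^{-2/3})$.

(b) If $r<c_1$ and $(\mathrm P_p)$ holds, then almost surely $(G-\mathbf EG)/\sqrt n$ converges in law to a centered Gaussian with variance $\bar\alpha(I_\beta-rI_\alpha)$.

(c) If $r=c_1$ and $\int(\bar\alpha-a)^{-3}\alpha(da)<\infty$, then almost surely $\sigma^3/n$ tends to a positive constant and $\widehat G$ converges in law to $F_{\rm GUE}$.

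(d) If $r=c_1$ and $(\mathrm P_3)$ holds, then $\sigma^3/(n\log n)\to\bar\alpha^3\kappa r$ and $\sup_s|\mathbf P(\widehat G\le s)-F_{\rm GUE}(s)|\to0$ in probability.

(e) Suppose that $r=c_1$ and $(\mathrm P_p)$ holds with $2<p<3$. Let $\tau_1<\tau_2<\cdots$ be a Poisson process on $(0,\infty)$ with intensity $p\tau^{p-1}d\tau$. Let $u_*$ be the unique zero in $(-\tau_1,\infty)$ of
$$Z(u)=\lim_{R\to\infty}\Big(\sum_{\tau_i\le R}(\tau_i+u)^{-2}-\frac{p}{p-2}R^{p-2}\Big).$$
Put $Y=(\sum_i(\tau_i+u_*)^{-3})^{1/3}$. Let $\nu\in\Omega$ have $x_i=1/(Y(\tau_i+u_*))$, $y_j=0$ and $\theta=0$. Then
$$\Big(\frac{\sigma}{(\kappa m)^{1/p}},\ \mathbf P(\widehat G\le\cdot\,)\Big)\longrightarrow(\bar\alpha Y,\ F_\nu)$$
in law, with the uniform norm on the second coordinate.

By Lemma 5.1 below, the random limit in (e) is never of Tracy–Widom GUE type.

## 1.4 Literature review

Earlier fluctuation theorems for these models concern particular classes of parameters. Tracy–Widom limits with the saddle point separated from the poles appear in [11] and, in the language of Wishart matrices, in El Karoui [10]. Finite perturbations of the homogeneous model were treated by Baik, Ben Arous and Péché [1] and by Borodin and Péché [4]. Dimitrov [8] constructed the associated line ensembles for infinitely many summable parameters. In $\Omega$ only the cubes need be summable, and $\theta$ may vanish. Both features occur in Theorem 1.4(e).

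The closest precursor of Theorem 1.3 is Johansson's study [17] of the rates $i^\rho+j^\rho$. He found the Airy kernel for $\rho\le1/3$, and kernels built from canonical products like (1.3) for $1/3<\rho\le1$. He also used the rays $\arg w=\pm\pi/4$, which are our contours when $h=0$. Byun, Jung and Simm [6] recently obtained Airy and Bessel limits for parameters in geometric progression.

For general parameters, Emrah, Janjigian and Seppäläinen [12] studied the centering $\gamma$ at the level of the law of large numbers. Gravner, Tracy and Widom [14, 15] found Tracy–Widom and Gaussian regimes for a related Bernoulli model in a random environment. Theorem 1.4(b) is the counterpart of their Gaussian result.

For the homogeneous exponential model, the rate $n^{-2/3}$ is due to El Karoui [9], and it is the order of the first correction [7]. Our proof of Theorem 1.1(a), like his, rests on the cancellation of a first-order term. Log-concavity in the homogeneous geometric model is proved in [2] by other means. Identity (5.1) below is a known property of products of Hankel operators [18, 19].

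## 1.5 Notation and conventions

The constants $C,c>0$ may change from line to line. We write $s_-=\max(-s,0)$. A check marks a quantity for the model with $a$ and $b$ interchanged, which replaces $\mu$ by $\check\mu$. For an operator $T$, we write $T^{\mathsf t}$ for the transpose without conjugation, and $\|T\|_1$, $\|T\|_2$ for the trace and Hilbert–Schmidt norms.

# 2. One-point distribution of the last-passage time

Consider a geometric model. Replacing $(a_i,b_j)$ by $(a_i/\zeta,b_j\zeta)$ keeps the parameters in $(0,1)$. It changes neither the law of $G$ nor $\gamma,\sigma,\mu$. We therefore assume $\zeta=1$ until Section 7.

The equation $g'(1)=0$ reads $\sum a_i(1-a_i)^{-2}=\sum b_j(1-b_j)^{-2}$. Using it, we find
$$2\sigma^3=\sum_i\frac{a_i(1+a_i)}{(1-a_i)^3}+\sum_j\frac{b_j(1+b_j)}{(1-b_j)^3}.\tag{2.1}$$
We have $x_i^2-h^2=\sigma^{-2}a_i(1-a_i)^{-2}$ and $x_i-h=\sigma^{-1}a_i/(1-a_i)$, and likewise for $y_j$. Hence
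$$\mu(\mathbb R)=1,\qquad\int\frac{\mu(dy)}y=0,\qquad\frac\gamma\sigma=\int\frac{\mu(dy)}{|y|(|y|+h)}.\tag{2.2}$$
In particular, $h<|y|\le1+h$ on the support of $\mu$. In an exponential model, (2.2) is immediate from the definitions. From (2.1) we also obtain, in a geometric model,
$$\mathbf EG\le\sum_{i,j}\frac{a_ib_j}{1-a_ib_j}\le\sum_i\frac{a_i}{1-a_i}\sum_j\frac{b_j}{1-b_j}\le\sigma^6.\tag{2.3}$$

Let $\psi_q$ be the coefficient of $z^q$ in the Laurent expansion, on the unit circle, of
$$\Psi(z)=\prod_i\frac{1-a_i/z}{1-a_i}\prod_j\frac{1-b_j}{1-b_jz}.$$

**Theorem 2.1** ([11, Chapter 3]; see also [3]). Let $K(x,x')=\sum_{l\ge0}\psi_{x+l}\check\psi_{x'+l}$. For $q\in\mathbb Z_+$,
$$\mathbf P(G\le q)=\det(I-K)_{\ell^2\{q+1,q+2,\dots\}}.$$

The next lemma will control the left tail.

**Lemma 2.2.** The sequence $q\mapsto\mathbf P(G\le q)$ is log-concave.

*Proof.* By the RSK correspondence [11, §3.2], $\mathbf P(G\le q)$ is a constant multiple of the sum of Schur polynomials $\sum_{\lambda_1\le q}s_\lambda(a)s_\lambda(b)$. By the dual form of Gessel's identity [13], this sum is the $q\times q$ Toeplitz determinant $D_q$ with symbol $\prod_i(1+a_iz)\prod_j(1+b_j/z)$, where $D_0=1$.

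The Desnanot–Jacobi identity gives $D_{q+1}D_{q-1}=D_q^2-D_q^+D_q^-$, where $D_q^\pm$ are minors of the doubly infinite Toeplitz matrix. That matrix is a finite product of nonnegative bidiagonal matrices. All its minors are therefore nonnegative, by the Cauchy–Binet formula. ∎

Introduce the variables $z=e^{2hw}$ and $\xi=\tanh(hw)/h$, and put $f(w)=\log\Psi(e^{2hw})-\gamma w/\sigma$ with $f(0)=0$. This function is holomorphic in the strip $|\operatorname{Im}w|\le\pi/(2h)$, slit along the real half-lines $|w|\ge1/(1+h)$. For $q\in\mathbb Z$,
$$\sigma\psi_q=\frac1{2\pi\mathrm i}\int e^{f(w)-sw}\,dw,\qquad s=\frac{q-\gamma}\sigma.\tag{2.4}$$
The integrand has period $\mathrm i\pi/h$. The contour may thus be any path in the slit strip from a point $t-\mathrm i\pi/(2h)$ to $t+\mathrm i\pi/(2h)$.

**Lemma 2.3.** We have $f'(w)=\xi S(\xi)$, where $\displaystyle S(\xi)=\int\frac{\xi\,\mu(dy)}{1-y\xi}$.

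*Proof.* By definition, $f'(w)=2h(g(z)-g(1))$. Substituting $z=(1+h\xi)/(1-h\xi)$ gives
$$2h\Big(\frac{b_jz}{1-b_jz}-\frac{b_j}{1-b_j}\Big)=\frac{(y_j^2-h^2)\xi}{1-y_j\xi},\qquad 2h\Big(\frac{a_i}{z-a_i}-\frac{a_i}{1-a_i}\Big)=-\frac{(x_i^2-h^2)\xi}{1+x_i\xi}.$$
Hence $f'(w)=\xi\int\frac{\mu(dy)}{y(1-y\xi)}$. Now use $\frac1{y(1-y\xi)}=\frac1y+\frac\xi{1-y\xi}$ and (2.2). ∎

The function $f_\nu$ satisfies the same formula, with $h=0$, $\xi=w$ and $\nu$ in place of $\mu$.

**Lemma 2.4.**

(a) Every sequence of models with $h_k\to0$ has a subsequence along which $\mu_k$ converges to an element of $\Omega$.

(b) Every exponential model is a limit of geometric models, in the sense that $h\to0$, the measures $\mu$ converge weakly, and the distribution functions of $\widehat G$ converge uniformly.

(c) Every $\nu\in\Omega$ is the limit of $\mu_k$ for some exponential models, and also for some geometric models with $h_k\to0$.

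*Proof.* (a) Arrange the $x_i$ and the $y_j$ in nonincreasing order and pad both lists with zeros. Pass to a subsequence along which every entry converges. Once $h_k<\eta/2$, at most $2\eta^{-3}$ entries exceed $\eta$. So all mass not carried by the nonzero limiting atoms moves to the origin.

(b) Take the geometric parameters $e^{-\delta a_i},e^{-\delta b_j}$ and let $\delta\downarrow0$. Then $\delta G_\delta$ converges in law to $G$, whose law is continuous. Also, $\delta g_\delta(e^{\delta z})\to g(z)$ locally uniformly, together with all derivatives. Hence $\delta\gamma_\delta\to\gamma$ and $\delta\sigma_\delta\to\sigma$, and the $x_i,y_j$ converge.

(c) Two nonempty finite lists of positive numbers with $\sum x_i^2=\sum y_j^2$ and $\sum x_i^3+\sum y_j^3=1$ come from the exponential model $a_i=1/x_i$, $b_j=1/y_j$. Given $\nu$, keep the positive entries among the first $k$ of each list. Append $\lfloor\theta k^3/2\rfloor+1$ copies of $1/k$ to both lists.

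If the sums of squares differ by $d>0$, append $J$ copies of $\sqrt{d/J}$ to the list with the smaller sum. Choose $J$ so large that their cubes add up to less than $1/k$. Finally, normalize by a common factor, which tends to $1$. The geometric case follows from (b). ∎

# 3. Descent curves

For $h>0$, let $\Lambda_h$ be the curve $w=t_h(v)+\mathrm iv$, $0\le v\le\pi/(2h)$, where
$$\sinh(ht_h(v))=\sin(hv).$$
On this curve, $|\cosh(hw)|^2=\sinh^2(ht_h)+\cos^2(hv)=1$. Let $\Lambda_0$ be the ray given by $t_0(v)=v$. Elementary calculus shows that
$$\frac v2\le t_h\le v,\qquad 0\le t_h'\le1,\qquad t_h=v+O(h^2v^3),\qquad t_h'=1+O(h^2v^2).\tag{3.1}$$

The point of this choice is that $\Lambda_h$ is a descent curve for every $\mu$. The rate of descent is measured by
$$L(r)=\int\frac{\mu(dy)}{(|y|+1/r)^2},\qquad r>0 .$$
This function increases continuously from $0$ to $\ell(\mu)$ and satisfies $L(2r)\le4L(r)$. For fixed $r$, it is weakly continuous in $\mu$. Jensen's inequality and (2.2) give
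$$L(r)\ge(\varepsilon+1/r)^{-2},\qquad \gamma/\sigma\ge L(1/h).\tag{3.2}$$

**Lemma 3.1.** For $w\in\Lambda_h$,
$$\operatorname{Re}f(w)\le-\int_0^{\operatorname{Re}w}L(r)\,dr .$$

*Proof.* Along $\Lambda_h$, the differential $\xi\,dw=h^{-2}\,d\log\cosh(hw)$ is purely imaginary. Write it as $\mathrm i\,d\tau$. Then
$$d\operatorname{Re}w=-\operatorname{Im}(\xi^{-1})\,d\tau,\qquad d\operatorname{Re}f=-\operatorname{Im}S(\xi)\,d\tau .$$
Since $S(\xi)=\int(\xi^{-1}-y)^{-1}\mu(dy)$, it follows that
$$d\operatorname{Re}f=-\Big(\int\frac{\mu(dy)}{|\xi^{-1}-y|^2}\Big)\,d\operatorname{Re}w .$$
The integral is at least $L(|\xi|)$. Moreover, $|\xi|=|\sinh(hw)|/h\ge\operatorname{Re}w$, and $\operatorname{Re}w$ is nondecreasing along the curve. Integrate from $0$. ∎

# 4. Integral asymptotics and the scaling limit

Fix a sequence of geometric models with $h_k\to0$ and $\mu_k\to\nu\in\Omega$. Constants in this section may depend on the sequence. By Lemma 2.3, $f_k\to f_\nu$ locally uniformly off the real half-lines $|w|\ge1$.

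**Lemma 4.1.** Let $s_0>s_\nu$. The integral $A_\nu(s)$ converges absolutely for $s\ge s_0$. If $q_k\in\mathbb Z$ and $(q_k-\gamma_k)/\sigma_k\to s>s_0$, then $\sigma_k\psi_{q_k}\to A_\nu(s)$. Moreover, for large $k$,
$$|\sigma_k\psi_q|\le Ce^{-s/8}\quad\text{whenever }s=(q-\gamma_k)/\sigma_k\ge s_0,$$
and $A_\nu$ obeys the same bound.

*Proof.* We describe the upper half of the contour in (2.4). The lower half is its mirror image. The contours lie in $\operatorname{Re}w\ge0$, so it suffices to dominate the integrand at $s=s_0$.

*Case 1: $D=0$.* Here $s_0>-\ell(\nu)$. Hence there are $R,\eta>0$ such that $L_k(R)+s_0>\eta$ for large $k$. By Lemma 3.1,
$$\operatorname{Re}(f_k(w)-s_0w)\le C-\eta\operatorname{Re}w\quad\text{on }\Lambda_{h_k}.$$
The limit follows from (3.1) and dominated convergence.

*Case 2: $D\ne0$.* We first note that $\ell(\mu_k)\to\infty$. Otherwise $1/y$ would be uniformly integrable along a subsequence, and (2.2) would give $D=0$.

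Put $M=\ell(\nu)+2|s_0|+2$ and define $\rho_k$ by $L_k(\rho_k)=M$. For fixed $r$ we have $\lim_kL_k(r)\le\ell(\nu)<M$, so $\rho_k\to\infty$. Since $|y|\ge h_k$ on the support of $\mu_k$, for each $\eta>0$ we have
$$L_k(\eta/h_k)\ge(1+1/\eta)^{-2}\ell(\mu_k)\to\infty.$$
Therefore $h_k\rho_k\to0$.

In the sector $\pi/10\le\arg\xi\le2\pi/5$, we have $|1-y\xi|\ge c(1+|y\xi|)$ for all real $y$. In this sector, for $|\xi|\le4\rho_k$,
$$|S_k'(\xi)|=\Big|\int\frac{\mu_k(dy)}{(1-y\xi)^2}\Big|\le\frac{CL_k(|\xi|)}{|\xi|^2}\le\frac{16CM}{|\xi|^2}.$$
So $S_k$ varies by $O(1/R)$ along each radial segment $R\le|\xi|\le4\rho_k$. On the arc $|\xi|=R$, the functions $S_k$ converge uniformly to $\int\xi(1-y\xi)^{-1}\nu(dy)$. This tends to $D$ as $R\to\infty$, by dominated convergence. Finally, $\xi/w\to1$ uniformly for $|w|\le3\rho_k$. We conclude that, for some $R$ and all large $k$,
$$|f_k'(w)-Dw|\le\tfrac1{10}|Dw|\quad\text{for }R\le|w|\le3\rho_k,\ \ \tfrac\pi8\le\arg w\le\tfrac{3\pi}8.\tag{4.1}$$

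Let $w_k$ be the point of $\Lambda_{h_k}$ with real part $2\rho_k$. Then $\arg w_k\to\pi/4$, and $|w_k|\le3\rho_k$ for large $k$. Our contour follows the ray $\arg w=\vartheta$ up to radius $|w_k|$, then the circular arc to $w_k$, and then $\Lambda_{h_k}$. We bound the three pieces.

- On the ray, $D\cos2\vartheta=-|D|/\sqrt2$. Hence (4.1) gives $\operatorname{Re}f_k(w)\le C-|D||w|^2/4$.
- On the part of $\Lambda_{h_k}$ beyond $w_k$, Lemma 3.1 gives $\operatorname{Re}f_k\le-\frac M2\operatorname{Re}w$. Hence $\operatorname{Re}(f_k-s_0w)\le-\operatorname{Re}w$.
- On the arc $w=re^{\mathrm i\phi}$, the $\phi$-derivative of $\operatorname{Re}(f_k-s_0w)$ differs from $-Dr^2\sin2\phi$ by at most $|D|r^2/10+|s_0|r$. Since $\sin2\phi\ge1/\sqrt2$, the maximum over the arc is attained at $w_k$ for large $k$. It is therefore at most $-2\rho_k$.

The last two pieces contribute $o(1)$. Dominated convergence applies to the first.

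In both cases, the domination also gives the absolute convergence of $A_\nu$. For the exponential bounds, replace the part of the contour in $\operatorname{Re}w<1/8$ by a vertical segment. The $f_k$ are uniformly bounded on this segment. On the new contour, $|e^{-(s-s_0)w}|\le e^{-(s-s_0)/8}$. ∎

By Lemma 2.4(c), the assertions about $A_\nu$ hold for every $\nu\in\Omega$. In particular, $K_\nu$ is continuous and $|K_\nu(s,t)|\le Ce^{-(s+t)/8}$ for $s,t\ge s_0$. By Hadamard's inequality, $F_\nu$ is well defined and continuous on $(s_\nu,\infty)$, and tends to $1$ at $+\infty$.

**Proposition 4.2.** For $s>s_\nu$, we have $\mathbf P(\widehat G_k\le s)\to F_\nu(s)$. For large $k$ and all $s\ge0$, we have $\mathbf P(\widehat G_k>s)\le Ce^{-s/4}$.

*Proof.* By (3.2), $\liminf\gamma_k/\sigma_k\ge\ell(\nu)$. If $D\ne0$, then $\gamma_k/\sigma_k\ge\ell(\mu_k)/4\to\infty$. So in either case $\lfloor\gamma_k+\sigma_ks\rfloor\ge0$ for large $k$, and Theorem 2.1 applies.

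Apply Lemma 4.1 to $\psi$ and $\check\psi$. For $u,v\ge s$, the Riemann sums
$$\sigma_kK(\lfloor\gamma_k+\sigma_ku\rfloor,\lfloor\gamma_k+\sigma_kv\rfloor)$$
converge to $K_\nu(u,v)$ and are bounded by $Ce^{-(u+v)/8}$. Write the $l$th term of the Fredholm series as the integral of a step function. It converges to the corresponding term of $F_\nu(s)$. By Hadamard's inequality, it is bounded by $l^{l/2}(Ce^{-s/4})^l/l!$, with one constant $C$ for all $s\ge0$. Summing over $l$ proves both claims. ∎

By Lemma 2.4(b) and a diagonal choice, the convergence in Proposition 4.2 also holds for sequences of exponential models.

# 5. Tail bounds and limit laws

**Lemma 5.1.** Let $\nu\in\Omega$ with $\nu\ne\delta_0$. Then $F_\nu$ is not identically $1$ near $+\infty$. Nor is it of the form $F_{\rm GUE}(us+v)$ with $u>0$.

*Proof.* Since $F_\nu=F_{\check\nu}$, we may assume $y_1>0$. Write $A=A_\nu$ and $\check A=A_{\check\nu}$.

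By (1.3), $e^{f_\nu}$ has its first positive pole at $1/y_1$, of some order $l\ge1$. Replace the part of the contour near the origin by a vertical segment slightly to the right of this pole. The residue theorem gives
$$A(s)\sim c_0s^{l-1}e^{-s/y_1}\quad\text{as }s\to\infty,\qquad c_0\ne0.$$
The same argument applies to $\check A$ if $x_1>0$.

Let $K_s$ have kernel $K_\nu(s+\cdot,s+\cdot)$ on $(0,\infty)$, and put $A_s=A(s+\cdot)$. Then $\partial_sK_s=-A_s\otimes\check A_s$. For large $s$, the derivative $(\log F_\nu)'(s)$ is the value at $(0,0)$ of the kernel of $(I-K_s)^{-1}K_s$. Differentiating once more yields
$$-(\log F_\nu)''(s)=p(s)\check p(s),\tag{5.1}$$
where $p(s)=((I-K_s)^{-1}A_s)(0)$ and $\check p(s)=((I-K_s^{\mathsf t})^{-1}\check A_s)(0)$. The norms of $K_s$ and $K_s^{\mathsf t}$ on $L^\infty$ tend to $0$. Hence
$$p(s)\sim A(s),\qquad\check p(s)=\check A(s)+o(1)\sup_{t\ge s}|\check A(t)|.\tag{5.2}$$

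Suppose that one of the two assertions fails. By (A.1), we then have
$$-(\log F_\nu)''(s)=\varkappa\operatorname{Ai}(us+v)^2(1+o(1)),$$
where $\varkappa=0$ in the first case (with $u=1$, $v=0$, say) and $\varkappa=u^2$ in the second. Thus $\check p=Q\,(1+o(1))$, where
$$Q(s)=\varkappa c_0^{-1}s^{1-l}e^{s/y_1}\operatorname{Ai}(us+v)^2 .$$
The function $|Q|$ is eventually nonincreasing. Taking suprema in (5.2) gives $\sup_{t\ge s}|\check A(t)|\le4|Q(s)|$ for large $s$. Then (5.2) gives $\check A=Q\,(1+o(1))$.

In particular, $\check A$ decays faster than any exponential. So $x_1=0$, the measure $\nu$ lives on $[0,1]$, and $e^{f_{\check\nu}}$ is entire. For $z>1$, move the contour of $\check A$ to the right of $z$, integrate in $s$, and move the contour back. This gives
$$\int_0^\infty e^{zs}\check A(s)\,ds=e^{f_{\check\nu}(z)}+O(1).\tag{5.3}$$
Since $f_{\check\nu}'(z)\ge z^2/(1+z)$, the right side is positive and grows faster than any exponential. This forces $\varkappa/c_0>0$, which proves the first assertion.

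For the second, apply Laplace's method to (5.3), using (A.1). The maximum occurs at $s\asymp z^2$ and has width $\asymp z^{1/2}$. We obtain a cubic polynomial $P$ such that
$$\chi(z):=f_{\check\nu}(z)-P(z)=-(2l-\tfrac32)\log z+O(1).\tag{5.4}$$
On the other hand,
$$\chi''''(z)=-\int\frac{6y\,\nu(dy)}{(1+yz)^4}<0 .$$
Since $\chi=O(\log z)$, any monotone derivative of $\chi$ tends to $0$ at infinity. It follows in turn that $\chi'''>0$, $\chi''<0$ and $\chi'>0$. But $\chi\to-\infty$ by (5.4), a contradiction. ∎

*Proof of (1.1).* Consider a sequence as in Section 4. By Lemma 5.1, or directly if $\nu=\delta_0$, there are $0<s_1<s_2$ with $F_\nu(s_1)<F_\nu(s_2)$. Put $q_i=\lfloor\gamma_k+\sigma_ks_i\rfloor$. By Proposition 4.2, there is $\varrho\in(0,1)$ such that $\mathbf P(G_k\le q_1)\le\varrho\,\mathbf P(G_k\le q_2)$ for large $k$. Lemma 2.2 then gives
$$\mathbf P(G_k\le q)\le\varrho^{(q_1-q)/(q_2-q_1)}\quad\text{for }q\le q_1.$$
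Together with Proposition 4.2, this proves (1.1) for large $k$, with constants that depend on the sequence.

Suppose that no absolute constants existed. Then there would be geometric models with $\sigma_k\ge k$ and numbers $t_k\ge0$ such that $\mathbf P(|\widehat G_k|\ge t_k)>ke^{-t_k/k}$. A subsequence given by Lemma 2.4(a) contradicts the preceding paragraph. The exponential case follows from Lemma 2.4(b). ∎

*Proof of Theorem 1.3.* (a) By Lemma 2.4(c) and Proposition 4.2, $F_\nu$ is nondecreasing. We claim that $F_\nu(s)\to0$ as $s\downarrow s_\nu$. If $s_\nu=-\infty$, this follows from (1.1).

Otherwise $\theta=0$, $\ell(\nu)=\sum x_i+\sum y_j<\infty$, and $\sum x_i^2=\sum y_j^2>0$. Truncate both lists and multiply each by a factor tending to $1$, so that they define exponential models as in Lemma 2.4(c). These models satisfy $\mu_k\to\nu$ and $\gamma_k/\sigma_k\to\ell(\nu)$. Since $G\ge W(1,1)$, for $\eta>0$ we get
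$$F_\nu(s_\nu+\eta)\le\limsup_k\mathbf P(W(1,1)\le2\eta\sigma_k)\le2\eta\,(x_1^{-1}+y_1^{-1}).$$
This proves the claim, so $F_\nu$ is a continuous distribution function. By monotonicity, the convergence in Proposition 4.2 extends to all $s$. The moments converge by (1.1).

(b) The "if" part follows from (a) and Lemma 2.4(c). Conversely, suppose that $(G_k-v_k)/u_k$ has a continuous limit law. If $\sigma_k$ were bounded along a subsequence of geometric models, then by (2.3) the integer-valued $G_k$ would have atoms of mass bounded below. This is incompatible with a continuous limit. Hence $h_k\to0$. Now apply Lemma 2.4(a), part (a), and the convergence of types theorem. ∎

*Proof of (1.2).* The upper bound follows from (1.1). If the lower bound failed for every $\sigma_0$, there would be models with $h_k\to0$ and $\operatorname{Var}\widehat G_k\to0$. But along a subsequence, $\operatorname{Var}\widehat G_k$ tends to the variance of some $F_\nu$. This variance is positive because $F_\nu$ is continuous. ∎

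# 6. Tracy–Widom fluctuations

*Proof of Theorem 1.1(a).* By Lemma 2.4(b), it suffices to treat geometric models. All constants in this proof are absolute, and we may assume that $\varepsilon$ is small.

Put $s=(q-\gamma)/\sigma$ and $\lambda=\log(1/\varepsilon)$. The possible values of $s$ are spaced $2h\le2\varepsilon$ apart. By monotonicity and (A.2), it suffices to treat
$$-\sqrt\lambda\le s\le3\lambda .$$
Then $q\ge0$, because $\gamma/\sigma\ge(2\varepsilon)^{-2}$ by (3.2). We write $B$ for any quantity of the form $\exp(C(1+s_-^{3/2}))$. In our range of $s$, we have $\varepsilon B\le1$ for small $\varepsilon$.

*Step 1: operators on the contour.* Let
$$w(v)=t_h(\max(|v|,\tfrac18))+\mathrm iv,\qquad\varphi(v)=\Big(\frac{w'(v)}{2\pi\mathrm i}\Big)^{1/2}e^{(f(w(v))-sw(v))/2}$$
for $|v|\le\pi/(2h)$, with the principal square root. Set $\varphi(v)=0$ for other $v$. Define a Hilbert–Schmidt operator $U:L^2(\mathbb R)\to\ell^2(\mathbb Z_+)$ by the kernel
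$$U(j,v)=\sqrt{2h}\,e^{-(2j+1)hw(v)}\varphi(v).$$
By (2.4), $UU^{\mathsf t}$ is the Hankel matrix $(\psi_{q+1+i+j})_{i,j\ge0}$. Theorem 2.1 therefore gives
$$\mathbf P(G\le q)=\det(I-UU^{\mathsf t}\check U\check U^{\mathsf t})=\det(I-TT^{\mathsf t}),$$
where $T=U^{\mathsf t}\check U$ has kernel
$$T(v,u)=\frac{h\,\varphi(v)\check\varphi(u)}{\sinh\big(h(w(v)+w(u))\big)}.$$

Define $w_0$ and $\varphi_0$ in the same way, with $h=0$ and $f(w)=w^3/3$. Let $U_0(x,v)=e^{-xw_0(v)}\varphi_0(v)$ for $x>0$. Then $H=U_0U_0^{\mathsf t}$ has kernel $\operatorname{Ai}(s+x+x')$, and $T_0=U_0^{\mathsf t}U_0$ has the symmetric kernel $\varphi_0(v)\varphi_0(u)/(w_0(v)+w_0(u))$. Moreover,
$$F_{\rm GUE}(s)=\det(I-H^2)=\det(I-T_0^2).$$

Write $\langle v\rangle=1+|v|$. From the bound $|\varphi_0(v)|\le C\exp(-|v|^3/3-s\operatorname{Re}w_0(v)/2)$, we get
$$(1+|s|)\,\|\langle v\rangle^{20}\varphi_0\|_{L^2}\le B.\tag{6.1}$$
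We also have $(I-T_0^2)^{-1}=I+U_0^{\mathsf t}H(I-H^2)^{-1}U_0$. By (A.3), it follows that
$$\|(I-T_0^2)^{-1}\|\le B.\tag{6.2}$$

*Step 2: expansion of $T$.* Put $m_1=\int y\,\mu(dy)$, so that $|m_1|\le\varepsilon$, and put $V=\varepsilon^{-1/4}$.

Let $|v|\le V$. On the segment from $0$ to $w(v)$ we have $\xi=w(1+O(h^2|w|^2))$. There, either $|\xi|\le1/4$ or $\arg\xi$ is bounded away from $0$ and $\pi$. Hence $|1-y\xi|\ge c$ on the support of $\mu$. Insert
$$\frac1{1-y\xi}=1+y\xi+\frac{y^2\xi^2}{1-y\xi}$$
into Lemma 2.3 and use $h\le\varepsilon$. This gives
$$f(w)=\frac{w^3}3+\frac{m_1w^4}4+O(\varepsilon^2|w|^5).$$
By (3.1), and because $\varepsilon\langle v\rangle^4$ is bounded,
$$\varphi(v)=\varphi_0(v)\Big(1+\frac{m_1}8w_0(v)^4+O\big(\varepsilon^2(1+|s|)\langle v\rangle^8\big)\Big).$$
The same holds for $\check\varphi$, with $-m_1$ in place of $m_1$. For $|v|,|u|\le V$, we also have
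$$\frac h{\sinh(h(w(v)+w(u)))}=\frac1{w_0(v)+w_0(u)}+O\big(\varepsilon^2\langle v\rangle^3\langle u\rangle^3\big).$$
The left side is bounded by $8$ everywhere, since $\operatorname{Re}w\ge1/16$.

Now let $|v|>V$. By Lemma 3.1, (3.1) and (3.2),
$$\operatorname{Re}f(w(v))\le-\frac{|v|}4L(V/4)\le-cV^2|v| .$$
So $|\varphi|$, $|\check\varphi|$ and $|\varphi_0|$ are all at most $Ce^{-cV^2|v|}$ in this range.

Combining these estimates with (6.1), we obtain
$$\|T-T_0-m_1T_1\|_2\le\varepsilon^2B,\qquad T_1(v,u)=\tfrac18\big(w_0(v)^4-w_0(u)^4\big)T_0(v,u).\tag{6.3}$$
Also, $\|T_0\|_2+\|T_1\|_2\le B$.

*Step 3: cancellation.* Since $T_1^{\mathsf t}=-T_1$, (6.3) gives
$$\|TT^{\mathsf t}-T_0^2-m_1(T_1T_0-T_0T_1)\|_1\le\varepsilon^2B .$$
Let $X=(I-T_0^2)^{-1}(TT^{\mathsf t}-T_0^2)$. By (6.2), $\|X\|_1\le\varepsilon B\le1$. Because $T_0$ commutes with $(I-T_0^2)^{-1}$,
$$\operatorname{tr}\big[(I-T_0^2)^{-1}(T_1T_0-T_0T_1)\big]=0.$$
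Hence $|\operatorname{tr}X|\le\varepsilon^2B$.

We have $\mathbf P(G\le q)=F_{\rm GUE}(s)\det(I-X)$ and
$$|\det(I-X)-1+\operatorname{tr}X|\le e^{\|X\|_1}-1-\|X\|_1\le\|X\|_1^2 .$$
It follows that
$$|\mathbf P(G\le q)-F_{\rm GUE}(s)|\le\varepsilon^2B\,F_{\rm GUE}(s).$$
By (A.2), $B\,F_{\rm GUE}(s)$ is bounded uniformly in $s$. ∎

*Proof of Theorem 1.1(b).* Sufficiency follows from (a) and $h\le\varepsilon$.

For necessity, the proof of Theorem 1.3(b) shows that $h_k\to0$. It also shows that every subsequential limit $\nu$ of $\mu_k$ satisfies $F_\nu(s)=F_{\rm GUE}(us+v)$ for some $u>0$ and $v$. By Lemma 5.1, $\nu=\delta_0$. Thus $\mu_k\to\delta_0$. The supports of the $\mu_k$ are uniformly bounded, so $\varepsilon_k\to0$. ∎

# 7. Random parameters

We first identify $F_{\delta_{\pm1}}$. Let $\Phi$ be the standard normal distribution function. A residue computation and a Gaussian integral give, respectively,
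$$A_{\delta_1}(s)=e^{-s-3/2},\qquad A_{\delta_{-1}}(s)=(s+2)\,\Phi'(s+1).$$
Thus $K_{\delta_1}$ has rank one, and $K_{\delta_1}(s,s)=\Phi'(s+2)$. Therefore
$$F_{\delta_1}(s)=F_{\delta_{-1}}(s)=\Phi(s+2).\tag{7.1}$$

*Proof of Theorem 1.4.* (a) By [11, §4.4], almost surely $\zeta$ converges to a point of $(\bar\alpha,1/\bar\beta)$, and $\sigma^3/n$ converges to a positive constant. So all $x_i$ and $y_j$ are uniformly $O(n^{-1/3})$, and $\varepsilon^2=O(n^{-2/3})$.

For the remaining parts, put $d_i=\bar\alpha-a_i$, and let $d_{(1)}\le d_{(2)}\le\cdots$ be the order statistics of $d_1,\dots,d_m$. The number $\delta_n=\zeta-\bar\alpha>-d_{(1)}$ is the zero of the decreasing function
$$\Delta(\delta)=-g'(\bar\alpha+\delta)=\sum_{i\le m}\frac{a_i}{(d_i+\delta)^2}-\sum_{j\le n}\frac{b_j}{(1-b_j(\bar\alpha+\delta))^2}.$$
Furthermore,
$$\sigma^3=\zeta^2\Big(\sum_{i\le m}\frac{a_i}{(d_i+\delta_n)^3}+\sum_{j\le n}\frac{b_j^2}{(1-b_j\zeta)^3}\Big).\tag{7.2}$$

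(b) Here $p>2$, and $\Delta(0)/n\to rI_\alpha-I_\beta<0$. So $-d_{(1)}<\delta_n<0$ eventually, and $\delta_n\to0$.

Fix a small $\eta>0$ with $2\eta<1/p$ and $2/p+7p\eta<1$. We claim that, almost surely, for large $n$,
$$d_{(1)}\le n^{-1/p+\eta},\qquad d_{(2)}-d_{(1)}\ge n^{-1/p-2p\eta},\qquad\#\{i\le m:d_i\le n^{-1/p+2\eta}\}\le n^{3p\eta}.$$

Consider a block $N\le n<2N$. The first bound fails somewhere in the block with probability at most $e^{-cN^{p\eta}}$. By Markov's inequality, the third fails with probability at most $CN^{-p\eta}$. If the first holds and the second fails, then there are distinct $i,j\le CN$ with $d_i\le N^{-1/p+\eta}$ and $|d_i-d_j|\le N^{-1/p-2p\eta}$. The expected number of such pairs is at most
$$CN^2\cdot N^{-1+p\eta}\cdot N^{(p-1)(-1/p+\eta)}\cdot N^{-1/p-2p\eta}=CN^{-\eta}.$$
The claim follows from the Borel–Cantelli lemma along powers of $2$.

Now split the first sum in $\Delta$. The indices with $d_{(1)}<d_i\le n^{-1/p+2\eta}$ contribute at most $n^{2/p+7p\eta}=o(n)$, both at $\delta=\delta_n$ and at $\delta=0$. For larger $d_i$, we have $d_i+\delta_n=d_i(1+o(1))$ uniformly. Also $d_{(1)}^{-2}=o(n)$, since $d_1^{-2}$ is integrable. The equation $\Delta(\delta_n)=0$ therefore gives
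$$\frac{\bar\alpha}{(d_{(1)}+\delta_n)^2}\sim n(I_\beta-rI_\alpha).$$

In (7.2), the terms other than that of $d_{(1)}$ add up to $O(n^{1+1/p+2p\eta})=o(n^{3/2})$. Hence $\sigma^2\sim n\bar\alpha(I_\beta-rI_\alpha)$, and the largest $x_i$ tends to $1$. Thus $\mu$ tends to the unit mass at $-1$. Apply Theorem 1.3(a) and (7.1).

(c) The mean of $\Delta(0)$ is $O(1)$, and $a_1d_1^{-2}$ has a finite moment of order $3/2$. By the Marcinkiewicz–Zygmund strong law, $\Delta(0)=o(n^{2/3})$ almost surely. Since $\Delta'\le-2\sum b_j^2\le-cn$ for large $n$, we get $\delta_n=o(n^{-1/3})$.

On the other hand, $n^{1/3}d_{(1)}\to\infty$, because $d_1^{-3}$ is integrable. So $\delta_n=o(d_{(1)})$. By (7.2) and the strong law, $\sigma^3/n$ has a positive finite limit. Then $\varepsilon=O(1/(\sigma d_{(1)}))\to0$, and Theorem 1.1 applies.

(d) and (e). Let $2<p\le3$ and $N=(\kappa m)^{1/p}$. The point process $\{Nd_i\}$ converges in law to $\{\tau_i\}$. Consider the sum $\sum(Nd_i)^{-2}$. Its terms with $Nd_i\le R$ have total mean tending to $pR^{p-2}/(p-2)$. The other terms have total variance $O(R^{p-4})$. Moreover, $\Delta(0)$ differs from the centered version of $\bar\alpha\sum d_i^{-2}$ by $O(\sqrt n)=o(N^2)$ in probability. Hence, jointly in law,
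$$(Nd_{(i)})_{i\ge1}\to(\tau_i)_{i\ge1},\qquad N^{-2}\Delta(0)\to\bar\alpha Z(0).\tag{7.3}$$
The limit defining $Z(0)$ exists by $L^2$ martingale convergence.

Suppose that $p=3$. For fixed $\eta>0$, the sum $\sum a_i(d_i+\eta/N)^{-3}$ has mean asymptotic to $\bar\alpha\kappa m\log n$ and variance $O(n^2)$. So, apart from an event of vanishing probability, $|\Delta'|\ge cn\log n$ on $(-d_{(1)},\eta/N]$. Together with (7.3), this gives $N\delta_n\to0$ in probability.

The same mean and variance estimates hold for $\sum a_id_i^{-3}\mathbf 1\{Nd_i>\eta\}$. Letting $\eta\downarrow0$, we deduce from (7.2) that $\sigma^3\sim\bar\alpha^3\kappa m\log n$ in probability. Hence $\sigma(d_{(1)}+\delta_n)\to\infty$ and $\varepsilon\to0$ in probability. This proves (d).

Suppose that $p<3$. Then $\sum\tau_i^{-3}<\infty$ and $\sum\tau_i^{-2}=\infty$ almost surely. Therefore
$$Z(u)=Z(0)+\sum_i\big((\tau_i+u)^{-2}-\tau_i^{-2}\big)$$
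decreases continuously from $+\infty$ to $-\infty$ on $(-\tau_1,\infty)$. So $u_*$ is well defined.

The terms of $\sum(Nd_i)^{-3}$ with $Nd_i>R$ have total mean $O(R^{p-3})$. We may thus add the convergence $\sum(Nd_i)^{-3}\to\sum\tau_i^{-3}$ to (7.3). By Skorokhod's theorem, we may assume that all these limits hold almost surely. By Scheffé's lemma, $((Nd_{(i)})^{-3})_i$ then converges in $\ell^1$.

Since $n=o(N^3)$, it follows that $N^{-2}\Delta(u/N)\to\bar\alpha Z(u)$ for every $u>-\tau_1$. By monotonicity, $N\delta_n\to u_*$. Now (7.2) gives $\sigma/N\to\bar\alpha Y$, and the $i$th largest $x$-value tends to $1/(Y(\tau_i+u_*))$. The cubes of these limits sum to $1$, so $\mu\to\nu$. Theorem 1.3(a) completes the proof of (e). ∎

# Appendix. The Tracy–Widom GUE distribution

Let $H$ be the operator on $L^2(0,\infty)$ with kernel $\operatorname{Ai}(s+x+x')$. Then $H^2$ is a translate of the Airy operator on $L^2(s,\infty)$, we have $\|H\|<1$, and $F_{\rm GUE}(s)=\det(I-H^2)$. We use three published facts.

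First, by [19] and the classical asymptotics of the Airy function,
$$-(\log F_{\rm GUE})''(s)\sim\operatorname{Ai}(s)^2\sim\frac{e^{-\frac43s^{3/2}}}{4\pi\sqrt s}\quad\text{as }s\to\infty.\tag{A.1}$$

Second, by (A.1) and the left-tail asymptotics proved in [20],
$$1-F_{\rm GUE}(s)\le Ce^{-s},\qquad F_{\rm GUE}(-s)\le Ce^{-cs^3}\quad\text{for }s\ge0.\tag{A.2}$$

Third, Bothner [5, §1.1] proved that the largest eigenvalue $\lambda_0$ of $H^2$ satisfies
$$1-\lambda_0\sim\sqrt\pi\,2^{9/4}|s|^{3/4}\exp\big(-\tfrac{2\sqrt2}3|s|^{3/2}\big)\quad\text{as }s\to-\infty.$$
Since $\lambda_0$ is nonincreasing in $s$, this implies
$$\|(I-H^2)^{-1}\|\le\exp\big(C(1+s_-^{3/2})\big)\quad\text{for }s\in\mathbb R.\tag{A.3}$$
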